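\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}\newtheorem{defn}{Definition}[subsection]
\theoremstyle{remark}\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem*{thm*}{Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Epi}{\mathrm{Hom}^{\textup{sur-ext}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\spmatrix}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

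\title[Moduli interpretations from two monomial matrices]{Moduli Interpretations for All Modular Curves from Two Monomial Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
W.~Y.~Chen showed that the components of the moduli space of elliptic curves with $G$-structures are modular curves, and that every modular curve is a quotient of such a component. The second statement rests on Asada's congruence subgroup property for $\Out(F_2)$. We give a short proof of Chen's theorem, including a proof of this property. The required group $G$ is obtained from two explicit monomial matrices, and the verification consists of multiplying $4\times4$ block matrices and following two basis vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $\hH$ be the upper half plane and $\Gamma\le\SL_2(\ZZ)$ a subgroup of finite index. For congruence $\Gamma$, the points of the modular curve $\hH/\Gamma$ have long been understood as elliptic curves with torsion data. The central theorem of Chen's paper \cite{Che18} extends this to arbitrary $\Gamma$. Torsion data are replaced by \emph{$G$-structures}, which are essentially $G$-Galois covers of the elliptic curve branched only above the origin.

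The hard step is to find, for a given $\Gamma$, a finite group $G$ which detects it. Chen takes this from Asada's theorem \cite{Asa01}, first proved by anabelian methods. Bux, Ershov and Rapinchuk \cite{BER11} recast that proof in group theory, and Ben-Ezra and Lubotzky \cite[\S2]{BL18} gave the shortest version known to us. Both depend on two properties of the free profinite group $\widehat{F_2}$: its center is trivial, and the commutator of the generators topologically generates its own centralizer. In \cite{BER11} these are established using relation modules and Schreier rewriting. Ellenberg and McReynolds \cite{EM12} prove a sharper theorem by a longer topological argument, building on Diaz, Donagi and Harbater \cite{DDH89} and on Thurston (see \cite{McR12}).

Our proof needs neither property of $\widehat{F_2}$, nor a finite version of either. We begin with a permutation representation of $F_2$ induced from the homomorphism used in \cite{BL18}, and add two observations. First, at the cost of a classical level structure, one may assume that $\Gamma$ contains $\spmatrix1021$. Second, in that case it is enough to change one entry of one permutation matrix from $1$ to $i=\sqrt{-1}$. The commutator then has exactly one entry $i$ and one entry $-i$, both on the diagonal, and these control every conjugation that has to be considered. The argument is in \S\ref{ss_CSP}, and its group theory can be read directly after \S\ref{ss_exterior}. Its debts to earlier work are detailed in \S\ref{section_remarks}.

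\subsection{Overview}
Let $\mM(1)$ be the moduli stack of elliptic curves. For a finite 2-generated group $G$, let $\mM(G)$ be the moduli stack of elliptic curves with $G$-structures. The group $\SL_2(\ZZ)$ acts on the set $\Epi(F_2,G)$ of surjections $F_2\to G$ modulo $\Inn(G)$, and $\Gamma_{[\varphi]}$ denotes the stabilizer of a class $[\varphi]$. We prove the following, which is the main theorem of \cite{Che18} (see \S\S3.1--3.4 there).

\begin{thm*}[\ref{thm_etale}, \ref{thm_components}, \ref{thm_all}]\leavevmode
\begin{itemize}
\item[1.] $\mM(G)$ is a smooth separated Deligne--Mumford stack over $\ZZ[1/|G|]$, finite \'etale over $\mM(1)_{\ZZ[1/|G|]}$. Its coarse scheme $M(G)$ is a smooth affine curve over $\ZZ[1/|G|]$, finite over the $j$-line.
\item[2.] The components of $\mM(G)_{\Qbar}$, and those of $M(G)_{\Qbar}$, are indexed by the $\SL_2(\ZZ)$-orbits in $\Epi(F_2,G)$. The component of $M(G)_{\Qbar}$ indexed by $[\varphi]$ is a model of $\hH/\Gamma_{[\varphi]}$.
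\item[3.] For every finite index $\Gamma\le\SL_2(\ZZ)$ there are $G$ and $[\varphi]$ such that $\Gamma_{[\varphi]}$ lies in $\Gamma$ and is normal in $\SL_2(\ZZ)$. The curve $\hH/\Gamma$ is the quotient of the corresponding component of $M(G)_\CC$ by a subgroup of $\Out(G)$.
\end{itemize}
\end{thm*}

What is new is the proof of Part 3. Parts 1 and 2 follow quickly from the general facts listed in \S\ref{ss_inputs}, on which \cite{Che18} also builds. For Part 2 we trivialize the universal curve over $\hH$. This method is standard (cf.\ \cite[\S5]{DM69}, \cite{Che25}), and it replaces the theorems of Oda, Noohi and Kodaira invoked in \cite{Che18}.

\section{Setup}

\subsection{Exterior surjections}\label{ss_exterior}
Let $F_2$ be free on $x,y$, and let these map to the standard basis of the abelianization $\ZZ^2$, whose elements are columns. By Nielsen's theorem \cite[\S3.5]{MKS}, abelianization identifies $\Out(F_2)$ with $\GL_2(\ZZ)$. So if $\varphi:F_2\to G$ is a surjection and $\delta\in\Aut(F_2)$ has matrix $\gamma\in\SL_2(\ZZ)$, the class $[\varphi\circ\gamma]:=[\varphi\circ\delta]$ depends only on $[\varphi]$ and $\gamma$. Thus $\gamma\in\Gamma_{[\varphi]}$ means that $\varphi\circ\delta=g\varphi g^{-1}$ for some $g\in G$. This equation passes to quotients of $G$, so
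\begin{equation}\label{eq_monotone}
\ker\varphi\subset\ker\psi\quad\Longrightarrow\quad\Gamma_{[\varphi]}\subset\Gamma_{[\psi]}.
\end{equation}
Any homomorphism with finite image will be regarded as a surjection onto that image. For example, the natural map $\psi_n:F_2\to(\ZZ/n\ZZ)^2$ has as stabilizer the principal congruence subgroup $\Gamma(n)$.

\subsection{$G$-structures}
Let $E$ be an elliptic curve over a $\ZZ[1/|G|]$-scheme $S$, and $f:E^\circ\to S$ the complement of its zero section. Recall that $R^1f_*G$ is the \'etale sheaf on $S$ associated to $U\mapsto\{G\text{-torsors on }E^\circ_U\}/\!\cong$.

\begin{defn}
Let $\tT_G(E/S)\subset R^1f_*G$ be the subsheaf of classes of torsors which are connected on every geometric fiber. A \emph{$G$-structure} on $E/S$ is a global section of $\tT_G(E/S)$. The objects of $\mM(G)$ are elliptic curves with a $G$-structure, and its morphisms are the morphisms of $\mM(1)$ respecting these structures.
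\end{defn}

\begin{remark}
In \cite[\S2.2]{Che18} the sheaf is described instead by exterior surjections from a relative fundamental group. The two descriptions agree. \'Etale locally on $S$, a $G$-structure comes from a torsor trivialized along a section of $E^\circ$. Its monodromy $\pi_1(E^\circ)\to G$ kills the image of $\pi_1(S)$, so it restricts to a $\pi_1(S)$-invariant surjection on the fundamental group of a geometric fiber. Changing the trivialization conjugates this surjection. We obtain a map from our sheaf to Chen's, and on stalks it is the usual bijection between connected $G$-torsors and exterior surjections.
\end{remark}

\subsection{Standard facts}\label{ss_inputs}
The geometric statements use the following three facts. None is needed for the construction of $G$ and $\varphi$ in Part 3.

\begin{itemize}
\item[(A)] \emph{Specialization} \cite[XIII, 2.9 and 4.4]{SGA1}. Let $f:U\to S$ be the complement of a relative normal crossings divisor in a smooth proper $S$-scheme, and $G$ a finite group of order invertible on $S$. Then $R^1f_*G$ is represented by a finite \'etale $S$-scheme, and its formation commutes with base change.

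\item[(B)] \emph{Coarse schemes} (\cite[III.2.5]{DR73}, \cite[\S\S8.1--8.2 and pp.~508--510]{KM85}). $\mM(1)$ is a smooth separated Deligne--Mumford stack over $\ZZ$. A stack $\mM$ finite \'etale over $\mM(1)_{\ZZ[1/N]}$ has a coarse scheme $M$, which is a smooth affine curve over $\ZZ[1/N]$, is finite over the $j$-line, and commutes with flat base change. Where $3$ is invertible, $M$ is obtained by adding a full level $3$ structure and dividing by $\GL_2(\ZZ/3\ZZ)$. In particular $M_\CC^\an$ is the coarse space of $\mM_\CC^\an$.

\item[(C)] \emph{Uniformization} (\cite{Hai11}, \cite[XII, 5.1]{SGA1}). We have $\mM(1)_\CC^\an=[\hH/\SL_2(\ZZ)]$. The universal curve has fiber $E_\tau=\CC/(\ZZ+\ZZ\tau)$, and $\gamma=\spmatrix pqrs$ acts by
\[
\gamma\tau=\frac{p\tau+q}{r\tau+s},\qquad E_\tau\to E_{\gamma\tau},\quad z\mapsto\frac{z}{r\tau+s}.
\]
By Riemann's existence theorem, finite \'etale covers of $E_\tau^\circ$ are the same as finite topological covers.
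\end{itemize}

\section{The stacks $\mM(G)$ and modular curves}

\subsection{The forgetful map}

\begin{thm}\label{thm_etale}
The map $\mM(G)\to\mM(1)_{\ZZ[1/|G|]}$ is finite \'etale. Hence $\mM(G)$ is a smooth separated Deligne--Mumford stack over $\ZZ[1/|G|]$, and its coarse scheme $M(G)$ is a smooth affine curve, finite over the $j$-line.
\end{thm}

\begin{proof}
A $G$-torsor over a connected scheme is disconnected exactly when it is induced from a proper subgroup. Thus $\tT_G(E/S)$ is the complement of the images of the maps $R^1f_*H\to R^1f_*G$ for $H\subsetneq G$. By (A) these are maps of finite \'etale $S$-schemes, so their images are open and closed. It follows that $\tT_G(E/S)$ is finite \'etale over $S$ and commutes with base change. It therefore represents $S\times_{\mM(1)}\mM(G)$. The remaining assertions follow from (B).
\end{proof}

\subsection{Connected components}

\begin{thm}\label{thm_components}
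As $[\varphi]$ runs over representatives of the $\SL_2(\ZZ)$-orbits in $\Epi(F_2,G)$, we have
\[
\mM(G)_\CC^\an\cong\coprod_{[\varphi]}[\hH/\Gamma_{[\varphi]}],\qquad M(G)_\CC^\an\cong\coprod_{[\varphi]}\hH/\Gamma_{[\varphi]}.
\]
The same orbits index the components of $\mM(G)_{\Qbar}$ and of $M(G)_{\Qbar}$. For some number field $K$, with ring of integers $\ZZ_K$, each $\hH/\Gamma_{[\varphi]}$ has a component of $M(G)_{\ZZ_K[1/|G|]}$ as a smooth model.
\end{thm}

\begin{proof}
Let $\TT=\RR^2/\ZZ^2$, and identify $\pi_1(\TT-0)$ with $F_2$ compatibly with the maps to $\ZZ^2$. The homeomorphisms
\[
m_\tau:\TT\to E_\tau,\qquad (u,v)\mapsto u-v\tau,
\]
trivialize the universal curve over $\hH$. By Theorem \ref{thm_etale}, $\mM(G)_\CC^\an$ pulls back to a finite covering of $\hH$. By (C), $m_\tau$ identifies its fiber over $\tau$ with $\Epi(F_2,G)$. A section over a small disc $U$ comes from a $G$-cover of $U\times(\TT-0)$, which has the same monodromy on every slice. So this covering is the product $\hH\times\Epi(F_2,G)$.

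For $\gamma=\spmatrix pqrs$ we have
\[
m_{\gamma\tau}(pu+qv,\,ru+sv)=\frac{u-v\tau}{r\tau+s}.
\]
Thus the isomorphism $E_\tau\to E_{\gamma\tau}$ of (C) becomes the linear map $\gamma$ of $\TT$, which induces the outer automorphism $\gamma$ of $F_2$. The action on the covering is therefore
\begin{equation}\label{eq_action}
\gamma\cdot(\tau,[\varphi])=(\gamma\tau,[\varphi\circ\gamma^{-1}]).
\end{equation}
Taking the quotient one orbit at a time gives the first isomorphism, and (B) gives the second.

Connected components are unchanged on passing from $\Qbar$ to $\CC$ and then to the analytic topology. Finally, choose $K$ over which all components of $M(G)_{\Qbar}$ are defined. The scheme $M(G)_{\ZZ_K[1/|G|]}$ is smooth over $\ZZ_K[1/|G|]$, hence normal, so its connected components are the closures of those of $M(G)_K$.
\end{proof}

\subsection{The congruence subgroup property}\label{ss_CSP}
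Put $A=\spmatrix1201$ and $B=\spmatrix1021$. These are the matrices of the automorphisms
\[
\alpha:(x,y)\mapsto(x,\,yx^2),\qquad\beta:(x,y)\mapsto(xy^2,\,y),
\]
both of which fix $c:=xyx^{-1}y^{-1}$. We first recall a classical lemma \cite{San47}.

\begin{lemma}\label{lemma_sanov}
$\Gamma(4)\subset\langle A,B\rangle$.
\end{lemma}

\begin{proof}
An element $\spmatrix pqrs$ of $\Gamma(4)$ has $q,r$ even and $p\equiv1\bmod4$. Left multiplication by $A^{\pm1}$ or $B^{\pm1}$ preserves these conditions, and replaces $(p,r)$ by $(p\pm2r,r)$ or $(p,r\pm2p)$. While $r\ne0$, one of these moves lowers $|p|+|r|$. Once $r=0$ we have $p=1$, and the matrix is a power of $A$.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{prop_key}
Let $\Lambda\le\SL_2(\ZZ)$ be a subgroup of finite index $d$ containing $B$. There is a homomorphism $\rho:F_2\to\GL_{4d}(\CC)$ with finite image such that $\Gamma_{[\rho]}\cap\langle A,B\rangle\subset\Lambda$.
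\end{prop}

\begin{proof}
Let $V$ be the permutation representation of $\SL_2(\ZZ)$ with basis $\SL_2(\ZZ)/\Lambda$. Let $a,b$ be the matrices by which $A,B$ act, and let $e$ be the trivial coset, so that $be=e$. For $v\in V$, write $v_j$ for its copy in the $j$th summand of $V^4$. Define permutation matrices on $V^4$ by
\[
X=\begin{bmatrix}0&1&0&0\\a^{-1}&0&0&0\\0&0&0&1\\0&0&a&0\end{bmatrix},\qquad
Y=\begin{bmatrix}0&0&1&0\\0&0&0&1\\b^{-1}&0&0&0\\0&b&0&0\end{bmatrix}.
\]
Note that $Y$ exchanges $e_1$ and $e_3$. Let $R$ multiply $e_1$ by $i$ and fix all other basis vectors, and set
\[
\rho(x)=RX,\qquad\rho(y)=Y.
\]
The image of $\rho$ consists of monomial matrices whose nonzero entries are powers of $i$, so it is finite. Taking absolute values of entries is a homomorphism $g\mapsto|g|$ on this image, and $\sigma:=|\rho|$ sends $x,y$ to $X,Y$.

\smallskip
\emph{Step 1: the action of $\alpha$ and $\beta$ on $\sigma$.} The matrix $D_A=\diag(a,a,1,1)$ commutes with $X$, and $D_B=\diag(b,1,b,1)$ commutes with $Y$. Since $X^2=\diag(a^{-1},a^{-1},a,a)$ and $Y^2=\diag(b^{-1},b,b^{-1},b)$, we also have
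\begin{align*}
D_AYD_A^{-1}&=\begin{bmatrix}0&0&a&0\\0&0&0&a\\b^{-1}a^{-1}&0&0&0\\0&ba^{-1}&0&0\end{bmatrix}=YX^2,\\
D_BXD_B^{-1}&=\begin{bmatrix}0&b&0&0\\a^{-1}b^{-1}&0&0&0\\0&0&0&b\\0&0&ab^{-1}&0\end{bmatrix}=XY^2.
\end{align*}
That is, $\sigma\circ\alpha=D_A\sigma D_A^{-1}$ and $\sigma\circ\beta=D_B\sigma D_B^{-1}$. Let $\gamma=w(A,B)$ for a group word $w$, and let $\delta=w(\alpha,\beta)$, an automorphism with matrix $\gamma$. Then
\begin{equation}\label{eq_D}
\sigma\circ\delta=D\sigma D^{-1},\qquad D:=w(D_A,D_B)=\diag\big(w(a,b),\,w(a,1),\,w(1,b),\,1\big).
\end{equation}
The first block of $D$ is the action of $\gamma$ on $V$, and the third is a power of $b$. Hence $De_1=(\gamma e)_1$ and $De_3=e_3$.

\smallskip
\emph{Step 2: the commutator.} The permutation matrix $\sigma(c)=\diag(1,a^{-2},b^2,(ab^{-1})^2)$ fixes $e_1$ and $e_3$. Therefore
\[
\rho(c)=R\cdot\sigma(c)\cdot YR^{-1}Y^{-1}
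\]
multiplies $e_1$ by $i$, multiplies $e_3$ by $-i$, and permutes the other basis vectors. So $e_1$ is the only basis vector which is an eigenvector for $i$, and $e_3$ is the only one for $-i$. Consequently, if a monomial matrix $g$ commutes with $\rho(c)$, then $|g|$ fixes $e_1$ and $e_3$.

\smallskip
\emph{Step 3: conclusion.} Suppose $\gamma=w(A,B)$ lies in $\Gamma_{[\rho]}$, so that $\rho\circ\delta=g\rho g^{-1}$ with $g\in\rho(F_2)$. As $\delta(c)=c$, the matrix $g$ commutes with $\rho(c)$, and so $|g|$ fixes $e_1$ and $e_3$. Evaluating at $y$, taking absolute values and using \eqref{eq_D}, we get
\[
|g|\,Y\,|g|^{-1}=\sigma(\delta(y))=DYD^{-1}.
\]
The left side sends $e_3$ to $e_1$, and the right side sends $e_3$ to $(\gamma e)_1$. Thus $\gamma e=e$, which says that $\gamma\in\Lambda$.
\end{proof}

The group $\Aut(G)$ acts on $G$-torsors by change of structure group, and inner automorphisms preserve isomorphism classes. So $\Out(G)$ acts on $\mM(G)$ and on $M(G)$.

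\begin{thm}\label{thm_all}
Let $\Gamma\le\SL_2(\ZZ)$ have finite index. There is a surjection $\varphi$ of $F_2$ onto a finite group $G$ such that $\Gamma_{[\varphi]}$ is normal in $\SL_2(\ZZ)$ and contained in $\Gamma$. Moreover $H:=\Gamma/\Gamma_{[\varphi]}$ embeds in $\Out(G)$ and preserves the component $\hH/\Gamma_{[\varphi]}$ of $M(G)_\CC$, with quotient $\hH/\Gamma$.
\end{thm}

\begin{proof}
Choose $\Gamma'\subset\Gamma$ normal of finite index $m$ in $\SL_2(\ZZ)$, and put
\[
n=4m,\qquad\Lambda=(\Gamma'\cap\Gamma(n))\cdot\langle B\rangle.
\]
Then $\Lambda\cap\Gamma(n)\subset\Gamma'$. Indeed, if $\nu B^k\in\Gamma(n)$ with $\nu\in\Gamma'\cap\Gamma(n)$, then $n\mid2k$, so $m\mid k$ and $B^k\in\Gamma'$.

Take $\rho$ as in Proposition \ref{prop_key} for this $\Lambda$. Let $L$ be the intersection of the finitely many subgroups of $F_2$ having the same index as $\ker\rho\cap\ker\psi_n$, and let $\varphi:F_2\to G:=F_2/L$ be the quotient map. Since $L$ is characteristic, there is a homomorphism $\SL_2(\ZZ)\to\Out(G)$, $\gamma\mapsto\bar\gamma$, with $[\bar\gamma\circ\varphi]=[\varphi\circ\gamma]$. Its kernel is $\Gamma_{[\varphi]}$, which is therefore normal. By \eqref{eq_monotone}, Lemma \ref{lemma_sanov} and Proposition \ref{prop_key},
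\[
\Gamma_{[\varphi]}\subset\Gamma_{[\rho]}\cap\Gamma(n)\subset\Lambda\cap\Gamma(n)\subset\Gamma.
\]

Finally, $\bar\gamma$ sends the point $(\tau,[\varphi])$ of $M(G)_\CC$ to $(\tau,[\varphi\circ\gamma])$, which by \eqref{eq_action} is the point $(\gamma\tau,[\varphi])$. So $\bar\gamma$ preserves $\hH/\Gamma_{[\varphi]}$ and acts on it as $\gamma$ does. The quotient by $H$ is thus $\hH/\Gamma$.
\end{proof}

Hence $\hH/\Gamma$ is a component of $M(G)_\CC/H$, the moduli space of elliptic curves with a $G$-structure taken modulo $H$. This completes the proof of the main theorem.

\section{Remarks on the construction}\label{section_remarks}

\subsection{The origin of the matrices}
On $\Delta=\ker\psi_2$ the representation $\sigma$ is block diagonal. Up to inverting $a$ and $b$, its first block is the homomorphism $\pi:\Delta\to\langle\alpha,\beta\rangle$ of \cite[\S2]{BL18}, followed by the action on $V$. The first block of \eqref{eq_D} expresses the fact, proved there and going back to \cite{Asa01,BER11}, that $\alpha$ and $\beta$ become inner automorphisms under $\pi$. The factor $R$ is a form of the idea of marking a point by ramification, used in \cite{DDH89,EM12}. A similar twist in one coordinate appears in Thurston's argument in genus $0$ \cite{McR12}.

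\subsection{Comparison with earlier proofs}
The proofs in \cite{BER11,BL18} recover $\gamma$ from the conjugation it induces, and this leaves two ambiguities. The element $g$ must be controlled, which is done by the theorem on the centralizer of $c$. Also, a conjugation determines the conjugating element only up to the center, which must be shown to vanish. We read $\gamma$ off from the matrix $\sigma(\delta(y))$ instead. This is possible because the third block of $D$ is a power of $b$, so that $e_3$ stays fixed while $e_1$ moves. It is the reason for arranging that $B\in\Lambda$, which also makes the single entry $i$ mark both vectors.

The first assertion of Theorem \ref{thm_all} is Asada's theorem in its form for $\Out(F_2)$, which is the form that the moduli problem requires. The passage to $\Aut(F_2)$ is explained in \cite[Lemma 3.1]{BER11}. We do not recover the refinement in \cite{EM12}, which realizes each finite index subgroup of $\Gamma(2)$ containing $-I$ exactly as a Veech group.

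\begin{thebibliography}{DDH89}

\bibitem[Asa01]{Asa01} M.~Asada, \emph{The faithfulness of the monodromy representations associated with certain families of algebraic curves}, J. Pure Appl. Algebra \textbf{159} (2001), 123--147.

\bibitem[BL18]{BL18} D.~E.-C.~Ben-Ezra and A.~Lubotzky, \emph{The congruence subgroup problem for low rank free and free metabelian groups}, J. Algebra \textbf{500} (2018), 171--192; arXiv:1608.04151.

\bibitem[BER11]{BER11} K.-U.~Bux, M.~V.~Ershov and A.~S.~Rapinchuk, \emph{The congruence subgroup property for $\Aut F_2$: a group-theoretic proof of Asada's theorem}, Groups Geom. Dyn. \textbf{5} (2011), 327--353.

\bibitem[Che18]{Che18} W.~Y.~Chen, \emph{Moduli interpretations for noncongruence modular curves}, Math. Ann. \textbf{371} (2018), 41--126; arXiv:1510.05687.

\bibitem[Che25]{Che25} W.~Y.~Chen, \emph{Noncongruence modular curves as Hurwitz spaces}, arXiv:2510.12003.

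\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[DR73]{DR73} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[DDH89]{DDH89} S.~Diaz, R.~Donagi and D.~Harbater, \emph{Every curve is a Hurwitz space}, Duke Math. J. \textbf{59} (1989), 737--746.

\bibitem[EM12]{EM12} J.~S.~Ellenberg and D.~B.~McReynolds, \emph{Arithmetic Veech sublattices of $\SL(2,\ZZ)$}, Duke Math. J. \textbf{161} (2012), 415--429; arXiv:0909.1851.

\bibitem[Hai11]{Hai11} R.~Hain, \emph{Lectures on moduli spaces of elliptic curves}, in Transformation groups and moduli spaces of curves, Adv. Lect. Math. \textbf{16}, International Press, 2011, 95--166.

\bibitem[KM85]{KM85} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, Princeton University Press, 1985.

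\bibitem[MKS]{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem[McR12]{McR12} D.~B.~McReynolds, \emph{The congruence subgroup problem for pure braid groups: Thurston's proof}, New York J. Math. \textbf{18} (2012), 925--942; arXiv:0901.4663.

\bibitem[San47]{San47} I.~N.~Sanov, \emph{A property of a representation of a free group}, Dokl. Akad. Nauk SSSR \textbf{57} (1947), 657--659.

\bibitem[SGA1]{SGA1} A.~Grothendieck et al., \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\end{thebibliography}

\end{document}
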